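\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=2.5cm]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{\textbf{Non-Discriminatory Personalized Pricing\\ with Many Groups and Arbitrary Values}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist who observes consumers' values must offer the same distribution of prices to every protected group. \citet{SY25} solved this problem for two groups ranked by likelihood ratio. We characterize the optimal rules for any finite number of groups and arbitrary value distributions. If values are atomless and full extraction is impossible, the optimal price distribution is unique, and one optimal rule is best for all groups at once. With atoms, this fails. For two atomless groups, the solution is explicit up to one monotone scalar equation. For $K$ ranked groups, the price density is assembled from at most $K(K+1)/2$ pieces of the groups' value densities, and this number is sharp.
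\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Motivation}
A firm that can estimate what each customer will pay need not know the customer's race or gender in order to treat groups differently. One regulatory response is to constrain the offers themselves, so that a price reveals nothing about group membership once the cost of service is known. \citet{SY25} solved the monopolist's problem under this constraint for two groups whose values have densities, share an interval of support, and are ranked in the likelihood ratio order. Their optimal rule is described by five cutoffs, and they show that all undominated optimal rules leave each group the same surplus.

These hypotheses exclude many markets of interest. Race takes more than two values, and protecting two characteristics jointly creates at least four groups. Two groups with equal mean values and different variances are not ranked. Empirical distributions have atoms. This paper removes all of these restrictions.

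\paragraph{Results}
Theorem~\ref{thm:main} covers any finite number $K$ of groups and any value distributions with finite means. It expresses the optimal profit as the value of a scheduling problem on the real line, and gives necessary and sufficient conditions for a pricing rule to be optimal. When values are atomless and the seller cannot extract all gains from trade, it shows that the optimal price distribution is unique. One rule, written explicitly in terms of that distribution, is then preferred by every group to every other optimal rule. Thus the surplus conclusion of Strack and Yang needs neither two groups nor any ranking. It can fail with atoms.

Two further theorems determine the shape of the solution. For two groups, Theorem~\ref{thm:two} gives a formula for the optimal profit under arbitrary distributions. In the atomless case it gives the optimal rule up to one monotone equation in one unknown. For $K$ groups whose densities cross $\chi$ times, Theorem~\ref{thm:cut} shows that the price density is pieced together from at most $K+\chi$ stretches of the groups' own densities. Under the likelihood ratio order this is at most $K(K+1)/2$, a number that is attained for every $K$. In the extremal markets one group keeps surplus on at least $K-1$ separate intervals of values, so rents need not go to a single middle band.

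We do not give a closed form for general $K$. Proposition~\ref{prop:flow} explains the obstacle: the general problem contains the linear assignment problem.

\paragraph{Related Literature}
The model is that of \citet{SY25}, and we generalize their Theorems 1 and 2.\footnote{We refer throughout to the June 2025 version. The abstract of a May 2026 revision again describes a high-value and a low-value group, and adds a comparison with the regulation of pricing inputs. We have not consulted the full text of that revision.} From them we take the idea of matching consumers who face the same price and applying transport duality. The dual solution they construct for two ranked groups is, after normalization, an example of what we call a schedule. We show that this form is without loss in every market. Transport formulations with many marginals appear in \citet{CE10} and, for decisions that must be independent of a protected trait, in \citet{SY24}.

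Other fairness constraints on prices are studied by \citet{CEL22} and \citet{KZ21}. \citet{CXZZ23} bound the distance between groups' price distributions, and solve the resulting problem on a price grid by linear programming.

Two of our tools have classical sources. The bound on sales in Proposition~\ref{prop:dist} is a tail-by-tail version of the bounds for sums with given marginals in \citet{R82}. For two groups, our Lagrangian is a total-variation denoising problem with quantile loss, which we split into level sets following \citet{CE05}. Exact solutions of the discrete denoising problem are given by \citet{DK09} and \citet{GC26}. The proof we give for the continuous problem is direct.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:optimal} states the three theorems. Section~\ref{sec:welfare} turns to welfare, Section~\ref{sec:ext} to finite supports, and Section~\ref{sec:sketch} to the idea of the proofs. Section~\ref{sec:con} concludes. Complete proofs are in the Appendix.

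\section{Model}\label{sec:model}

\paragraph{Consumer Types}
There is a unit mass of consumers with unit demand. A type consists of a value $v\ge0$, a cost of service $c\ge0$, a group $\theta\in\{1,\dots,K\}$, and an independent uniform index $r\in[0,1]$ that the seller may use to randomize. The only standing assumption is $\EE[v]<\infty$.

\paragraph{Pricing Rules}
A pricing rule $p$ assigns a price to each type, and a consumer buys if $v\ge p$.

\begin{definition}
A pricing rule is \emph{non-discriminatory} if $p$ and $\theta$ are independent conditional on $c$.
\end{definition}

Both profit and the constraint separate across costs, so we fix $c$ and omit it from the notation.\footnote{The conditional solutions can be assembled into one measurable rule. The set of triples $(c,N,(\lambda,\phi))$ with $\Pi(p^N)=D(\lambda,\phi)$, in the notation of Section~\ref{sec:optimal}, is Borel, and its sections are nonempty by Theorem~\ref{thm:main}. The Jankov--von Neumann theorem \citep[Theorem 18.1]{K95} gives a selection that is Borel outside a null set of costs.} Let $\alpha_\theta$ be the share of group $\theta$. Discarding empty groups, we take $\alpha_\theta>0$. Replacing $p$ by $\max\{p,c\}$ preserves the constraint and only removes loss-making sales, so we consider rules with $p\ge c$.

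Write $x:=(v-c)^+$ for the \emph{net value} and $z:=p-c$ for the \emph{markup}. We say that a consumer buys if $z\le x$; this adds only sales that yield neither profit nor surplus. Let $\PP_\theta$ and $\EE_\theta$ denote probability and expectation within group $\theta$. Let $\mu_\theta$ be the distribution of $x$ in that group, and let
\[
S_\theta(t):=\PP_\theta[x>t],\qquad t\ge0,
\]
be its demand curve. We call the market \emph{atomless} if every $S_\theta$ is continuous on $[0,\infty)$. This allows any mass of consumers with values below cost.

\paragraph{Profit and Consumer Surplus}
Profit, the surplus of group $\theta$, and total gains from trade are
\[
\Pi(p):=\sum_\theta\alpha_\theta\EE_\theta[z\one\{z\le x\}],\qquad
CS(\theta;p):=\EE_\theta[(x-z)^+],\qquad
W:=\sum_\theta\alpha_\theta\EE_\theta[x].
\]

\section{Optimal Non-Discriminatory Pricing}\label{sec:optimal}

Let $\Pi^\star$ be the supremum of $\Pi$ over non-discriminatory rules, and call such a rule \emph{optimal} if it attains $\Pi^\star$. A rule is \emph{undominated} if no non-discriminatory rule is weakly better for the seller and for every group, and strictly better for one of them.

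\subsection{Optimal Pricing as the Choice of a Price Distribution}

A non-discriminatory rule offers each group the same distribution of markups. We describe it by $N(t):=\PP[z>t]$ and call $N$ the \emph{price distribution}. Given any such $N$, define
\begin{equation}\label{eq:U}
U^N_\theta(t):=\sup_{s\ge t}\,\bigl(N(s)-S_\theta(s)\bigr)^+,\qquad Q^N_\theta:=N-U^N_\theta .
\end{equation}
As we show below, $U_\theta^N(t)$ is the least mass of offers above $t$ that group $\theta$ must reject, and $Q^N_\theta(t)$ is the largest mass it can accept.

For a nonincreasing function $H$, put $H^{-1}(y):=\inf\{t\ge0:H(t)\le y\}$. Let $\rho$ be a consumer's rank from the top of her group by value, with ties broken by $r$. Then $\rho$ is uniform on $(0,1)$ and $x=S_\theta^{-1}(\rho)$ almost surely. The rule $p^N$ sets the markup
\begin{equation}\label{eq:rule}
z:=\begin{cases}
(Q^N_\theta)^{-1}(\rho),&\text{if }\rho<Q^N_\theta(0),\\
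(U^N_\theta)^{-1}(1-\rho),&\text{otherwise.}
\end{cases}
\end{equation}
It assigns the acceptable offers assortatively to the top of each group, and the offers that will be rejected to the bottom.

\begin{proposition}[Pricing with a Given Distribution]\label{prop:dist}
The rule $p^N$ is non-discriminatory, has price distribution $N$, and earns
\[
\Pi(p^N)=\int_0^\infty\Bigl(N-\sum_\theta\alpha_\theta U^N_\theta\Bigr)\diff t .
\]
Every non-discriminatory rule $p$ with price distribution $N$ has $\Pi(p)\le\Pi(p^N)$. If equality holds, then $CS(\theta;p)\le CS(\theta;p^N)$ for every $\theta$.
\end{proposition}

\subsection{Profit-Maximizing Pricing Rules}

It remains to choose $N$. The solution is governed by the following objects.

\begin{definition}
A \emph{schedule} $(\lambda,\phi)$ consists of a \emph{floor} $\lambda\ge0$ and nondecreasing functions $\phi_1,\dots,\phi_K$ on $[0,\infty)$ such that, for all $t$,
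\[
0\le\phi_\theta(t)\le\alpha_\theta t\qquad\text{and}\qquad\sum_\theta\phi_\theta(t)=(t-\lambda)^+ .
\]
Its \emph{slacks} are $b_\theta(t):=\alpha_\theta t-\phi_\theta(t)$, and its \emph{cost} is
\[
D(\lambda,\phi):=\lambda+\sum_\theta\EE_\theta[\phi_\theta(x)]=\lambda+\sum_\theta\int_0^\infty S_\theta\diff\phi_\theta .
\]
\end{definition}

A schedule divides the markup axis above $\lambda$ among the groups. Giving a unit of length at $t$ to group $\theta$ costs $S_\theta(t)$, and no group may have received more than its share $\alpha_\theta t$ by the point $t$. Each $\phi_\theta$ is $1$-Lipschitz, and the slacks are nonnegative and sum to $\min\{t,\lambda\}$.

\begin{theorem}[Optimal Pricing]\label{thm:main}
For any number of groups and any value distributions:
\begin{compactenum}[(i)]
\item $\Pi^\star=\max_N\Pi(p^N)=\min_{(\lambda,\phi)}D(\lambda,\phi)$, and both extrema are attained.
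\item Let $p$ be a non-discriminatory rule and $(\lambda,\phi)$ a schedule. Then $p$ is optimal and $(\lambda,\phi)$ minimizes $D$ if and only if, almost surely,
\[
z\ge\lambda,\qquad \phi_\theta(z)=\phi_\theta(x)\ \text{ if }z\le x,\qquad \phi_\theta(x)=b_\theta(z)=0\ \text{ if }z>x .
\]
\item If the market is atomless and $\Pi^\star<W$, all optimal rules have the same price distribution $N^\star$. The rule $p^\star:=p^{N^\star}$ is optimal, and $CS(\theta;p)\le CS(\theta;p^\star)$ for every optimal $p$ and every $\theta$. Hence $p^\star$ is undominated, and every undominated optimal rule gives each group the surplus $CS(\theta;p^\star)$.
\end{compactenum}
\end{theorem}

Part (ii) describes all optimal rules through a single schedule. No markup is below the floor. A consumer can receive a discount only along a flat stretch of $\phi_\theta$, and a group can reject an offer only where its slack is zero.

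If $\Pi^\star=W$, every optimal rule leaves no surplus. The last conclusion of part (iii), that undominated optimal rules agree on each group's surplus, therefore holds in every atomless market.

\subsection{A Closed Form for Two Groups}\label{sec:two}

Label two groups $l$ and $h$, with no ranking implied, and let $\Delta:=S_h-S_l$. Fix $\lambda>0$. For each level $y\ne0$, define the drift
\[
g_y(t):=\begin{cases}\alpha_h,&\text{if }\Delta(t)>y,\\-\alpha_l,&\text{otherwise.}\end{cases}
\]
Let $X_y$ start from $\alpha_h\lambda$ at $t=\lambda$, follow this drift, and be held inside $[0,\lambda]$:
\begin{equation}\label{eq:reflect}
X_y(t)=\alpha_h\lambda+\int_\lambda^t g_y\diff s+P^-_y(t)-P^+_y(t)\in[0,\lambda].
\end{equation}
The \emph{pushes} $P_y^\pm$ are continuous, nondecreasing and initially zero. The push $P_y^+$ grows only when $X_y=\lambda$, and $P_y^-$ grows only when $X_y=0$. These conditions have a unique solution, the two-sided regulator \citep[Section 2.4]{H85}.

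For $t\ge\lambda$, set $e_y(t):=1$ if the next push after $t$ is at the upper barrier, and $e_y(t):=0$ if it is at the lower barrier. Equivalently, $e_y(t)=1$ if the path $s\mapsto X_y(t)+\int_t^sg_y$ first leaves $[0,\lambda]$ through the top. This is a step function of $t$. For $t\ge0$, let
\begin{align*}
U_l^\lambda(t)&:=\int_\RR\#\{s>t: e_y\text{ falls at }s\}\diff y,\\
U_h^\lambda(t)&:=\int_\RR\#\{s>t: e_y\text{ rises at }s\}\diff y .
\end{align*}
Finally, put $M^\lambda:=\min\{S_l+U_l^\lambda,\,S_h+U_h^\lambda\}$, $m(\lambda):=M^\lambda(\lambda)$, and
\[
\Gamma(\lambda):=\lambda+\int_\lambda^\infty\min\{S_l,S_h\}\diff t+\int_0^\infty P_y^+(\infty)\diff y+\int_{-\infty}^0P_y^-(\infty)\diff y .
\]

\begin{theorem}[Two Groups]\label{thm:two}
For any two value distributions:
\begin{compactenum}[(i)]
\item $\Pi^\star=\inf_{\lambda>0}\Gamma(\lambda)$, and $m$ is nonincreasing.
\item If $m(\lambda)=1$, then $p^N$ is optimal for $N=\min\{1,M^\lambda\}$. If the market is atomless and $\Pi^\star<W$, this equation has a solution, and $N^\star=\min\{1,M^\lambda\}$.
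\item If $\Pi^\star<W$, with or without atoms, there are arbitrarily close $0<\lambda<\lambda'$ with $m(\lambda)\ge1\ge m(\lambda')$. Choose $\beta\in[0,1]$ with $\beta m(\lambda)+(1-\beta)m(\lambda')=1$, and let $N=\min\{1,\beta M^\lambda+(1-\beta)M^{\lambda'}\}$. Then $\Pi(p^N)\ge\Pi^\star-(\lambda'-\lambda)$.
\end{compactenum}
\end{theorem}

The cutoffs $\kappa^1,\dots,\kappa^5$ of \citet{SY25} can be read off this construction. For ranked groups, $\{\Delta>y\}$ is a single interval. Until that interval begins, $X_y$ falls, and it reaches zero at $t=\lambda/\alpha_l$. From zero it needs a stretch of length $\lambda/\alpha_h$ to reach the top. These two lengths give their conditions $\lambda=\kappa^1-c=\alpha_l(\kappa^3-c)=\alpha_h(\kappa^5-\kappa^4)$.

\paragraph{An Example with Unranked Groups}
Let $c=0$ and $\alpha_l=\alpha_h=1/2$. Let values be uniform on $[1,3]$ in group $l$ and on $[0,4]$ in group $h$. The means are equal, so neither group dominates. The solution has $\lambda=3/4$ and
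\[
N^\star=\begin{cases}
1&\text{on }[0,3/4],\\
S_h+3/16&\text{on }[3/4,3/2],\\
S_l+1/16&\text{on }[3/2,15/4],\\
S_h&\text{on }[15/4,\infty).
\end{cases}
\]
The seller earns $59/32$ out of $W=2$. To confirm optimality, give $[3/4,3/2]$ to $h$, give $[9/4,15/4]$ to $l$, and share the rest of $[3/4,\infty)$ equally. This schedule also costs $59/32$.

\subsection{Cutoffs for Many Groups}

In the example, the price distribution follows one demand curve at a time. This is true for any number of groups whose densities cross finitely often.

\begin{assumption}\label{ass:cross}
Each $\mu_\theta$ has a density $f_\theta$ on $(0,\infty)$. There are points $0\le t_0<\dots<t_n\le\infty$ such that all densities vanish outside $(t_0,t_n)$, and on each \emph{cell} $(t_{k-1},t_k)$ they are strictly ranked in an order that depends only on $k$.
\end{assumption}

A \emph{crossing} is a pair of groups together with a cell boundary at which their order is reversed. Let $\chi$ be the number of crossings. We call the groups \emph{strictly ranked by likelihood ratio} if their value densities have a common interval of support, on which the ratio of the density of group $\theta+1$ to that of group $\theta$ is strictly increasing. Then Assumption~\ref{ass:cross} holds with $\chi\le K(K-1)/2$. A \emph{piece} of group $\theta$ is an interval on which $N^\star-S_\theta$ is constant, so that the density of markups there is $f_\theta$.

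\begin{theorem}[Cutoff Structure]\label{thm:cut}
Suppose that Assumption~\ref{ass:cross} holds and $\Pi^\star<W$.
\begin{compactenum}[(i)]
\item On cell $k$, with the constants $u_{\theta,k}:=U_\theta^{N^\star}(t_{k-1})$,
\[
N^\star(t)=\min\Bigl\{1,\ \min_\theta\,\bigl[S_\theta(t)+u_{\theta,k}\bigr]\Bigr\}.
\]
\item The interval from the lowest markup to $t_n$ is covered by at most $K+\chi$ pieces. If the groups are strictly ranked by likelihood ratio, $K(K+1)/2$ pieces suffice.
\item For every $K\ge2$, there is a market with $K$ groups of equal size, strictly ranked by likelihood ratio, in which $K(K+1)/2$ pieces are needed.
\end{compactenum}
\end{theorem}

Part (i) reduces the seller's problem to the choice of $Kn$ numbers. For $K=2$, part (ii) gives the three pieces found by Strack and Yang, which begin at the prices $\kappa^1$, $\kappa^3$ and $\kappa^5$.

\section{Welfare Implications}\label{sec:welfare}

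\subsection{When the Constraint Is Costless}

Let $\bigvee_\theta\mu_\theta$ be the smallest measure that dominates every $\mu_\theta$.

\begin{proposition}[Full Extraction]\label{prop:full}
$\Pi^\star=W$ if and only if $\bigl(\bigvee_\theta\mu_\theta\bigr)\bigl((0,\infty)\bigr)\le1$. With densities, the condition is $\int_0^\infty\max_\theta f_\theta\diff t\le1$.
\end{proposition}

The condition does not involve the sizes of the groups. For two ranked groups it is the total variation criterion of \citet{SY25}.

\subsection{Who Keeps Surplus}

The rule $p^\star$ excludes the bottom $U_\theta^{N^\star}(0)$ of group $\theta$ and serves everyone else. Among those served, rents and full extraction may alternate several times.

\begin{proposition}[Rent Intervals]\label{prop:rents}
Under the hypotheses of Theorem~\ref{thm:cut}, the values in a group that receive positive surplus under $p^\star$ form, up to a null set, at most $n+1$ intervals. In the market constructed for Theorem~\ref{thm:cut}(iii), group $K$ has at least $K-1$ such intervals, separated by consumers who pay their full value.
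\end{proposition}

\subsection{Atoms Create a Conflict between Groups}

Theorem~\ref{thm:main}(iii) is false without the atomless hypothesis. Let $c=0$ and take two groups of equal size. Values are $1$ or $3$ in group $l$, and $2$ or $4$ in group $h$, each with probability $1/2$.

Given a non-discriminatory rule, pair consumers from the two groups who face the same price. For some $\beta\in[0,1]$, the pairs $(v_l,v_h)=(1,2)$ and $(3,4)$ each have mass $\beta/2$, while $(3,2)$ and $(1,4)$ each have mass $(1-\beta)/2$. The best profits from these four pairs are $1,3,2,2$. Hence $\Pi^\star=2$, and every $\beta$ is optimal when each pair is charged a best price.

The best prices are $1$ or $2$ for the first pair, and $3,2,4$ for the others. An optimal rule thus has $CS(l;p)=(1-\beta)/2$ and $CS(h;p)\le\beta$, with equality when the first pair pays $1$. The undominated optimal rules trace out the whole segment $\bigl((1-\beta)/2,\beta\bigr)$, along which one group gains as the other loses.

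\section{Extension: Finite Supports}\label{sec:ext}

Suppose that net values lie in $\{0=t_0<t_1<\dots<t_n\}$. The transport problem over $K$-tuples of consumers has up to $(n+1)^K$ variables. Schedules reduce this to $(K+1)n$.

\begin{proposition}[Flows and Assignments]\label{prop:flow}\mbox{}
\begin{compactenum}[(i)]
\item $\Pi^\star$ is the minimum of $\sum_j\bigl[y_{0j}+\sum_\theta S_\theta(t_{j-1})y_{\theta j}\bigr]$ over $y\ge0$ such that
\[
y_{0j}+\sum_\theta y_{\theta j}=t_j-t_{j-1},\qquad\sum_{i\le j}y_{\theta i}\le\alpha_\theta t_j\qquad\text{for all }j,\theta .
\]
\item Let $a\in[0,1]^{d\times d}$, and let $A:=\max_\sigma\sum_ja_{\sigma(j)j}$ over permutations $\sigma$. Put $V:=(d-1)/2+A/d$. For every $T>d$ there is an explicit market with $d+1$ groups and values in $\{T,T+1,\dots,T+d\}$ such that
\[
V\le T+d-\Pi^\star\le(1+d/T)\,V .
\]
\end{compactenum}
\end{proposition}

The program in (i) is a minimum-cost flow with $O(Kn)$ arcs. Node $(\theta,j)$ has supply $\alpha_\theta(t_j-t_{j-1})$, which it can send to interval $j$ or pass on to node $(\theta,j+1)$. By (ii), letting $T\to\infty$, any formula for $\Pi^\star$ valid for all $K$ would yield one for the assignment problem.

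\section{A Proof Sketch for Theorems \ref{thm:main}--\ref{thm:cut}}\label{sec:sketch}

A schedule bounds profit through the pointwise inequality
\begin{equation}\label{eq:point}
\alpha_\theta z\one\{z\le x\}\le\phi_\theta(x)+b_\theta(z).
\end{equation}
All groups face the same distribution of $z$, so the slack terms add up to at most $\lambda$ in expectation. The bound is tight because any dual solution of the transport problem can be lowered to a schedule.

Above a positive floor, the slacks sum to the constant $\lambda$. At each point, therefore, some group has positive slack and is being given part of the axis. For that group, complementary slackness says that a vertical shift of its demand curve touches the price distribution from above. Only countably many shifts can occur. The difference of two optimal price distributions is then a continuous function with countable range, so it is constant, and in fact zero. The same touching property gives the envelope formula, and tracking the rank of the touching group's density gives the count of pieces.

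With two groups, the Lagrangian depends on the rejections essentially through the single function $U_l-U_h$. Each level set of this function solves a switching problem, and the regulated path \eqref{eq:reflect} identifies the optimal switches.

\section{Conclusion}\label{sec:con}

The existence of an optimal rule that all groups prefer does not depend on there being two groups or on their being ranked. It holds whenever values are atomless. What does depend on those hypotheses is the simplicity of the rule: among $K$ ranked groups, the number of pieces can grow quadratically and rents can be scattered over many intervals. We have not treated a continuum of groups or a seller with noisy information about values.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\setcounter{subsection}{0}

\subsection{Proofs of the Main Results}

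\begin{proof}[Proof of Proposition \ref{prop:dist}]
Fix a group and write $S,U,Q$ for its functions. The function $U$ is nonincreasing, right-continuous and vanishes at infinity. By \eqref{eq:U},
\begin{equation}\label{eq:Q}
Q(t)=\min\Bigl\{N(t),\ \inf_{s\ge t}\bigl[N(t)-N(s)+S(s)\bigr]\Bigr\}.
\end{equation}
Thus $0\le Q\le S$. For $t<t'$, every term in \eqref{eq:Q} is at least $Q(t')$. For the first term and for $s\ge t'$, this follows from $N(t)\ge N(t')$. For $s\in[t,t')$, it follows from $S(s)\ge S(t')\ge Q(t')$. So $Q$ is nonincreasing.

For nonincreasing right-continuous $H$, we have $H^{-1}(y)>t$ exactly when $H(t)>y$. Since $U(t)\le1-Q(0)$, the rule \eqref{eq:rule} gives $\PP_\theta[z>t]=Q(t)+U(t)=N(t)$. Hence $p^N$ is non-discriminatory.

Now take any joint distribution of $(x,z)$ with marginals described by $S$ and $N$. For $s\ge t$, a buyer with $z>t$ has either $z\in(t,s]$ or $x>s$. By \eqref{eq:Q},
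\begin{equation}\label{eq:tail}
\PP_\theta[t<z\le x]\le Q(t).
\end{equation}
Under $p^N$, every consumer with $\rho<Q(0)$ buys, because $Q^{-1}\le S^{-1}$. So \eqref{eq:tail} is then an equality. Integrating over $t$ and summing over groups proves the claims about profit.

If $\Pi(p)=\Pi(p^N)$, then \eqref{eq:tail} is an equality under $p$ for almost all $t$, and by right-continuity for all $t$. Counting zero markups, the buyers in the group have mass $Q(0)+1-N(0)=1-U(0)$, and their markups total $\int Q\diff t$. Under $p^N$ the buyers are the consumers with $\rho<1-U(0)$. These have the largest total net value among all sets of that mass, so $CS(\theta;p)\le CS(\theta;p^N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: The upper bound.}
The right side of \eqref{eq:point} exceeds the left by $\phi_\theta(x)-\phi_\theta(z)\ge0$ if $z\le x$, and by $\phi_\theta(x)+b_\theta(z)\ge0$ if $z>x$. For a non-discriminatory rule, $\sum_\theta\EE_\theta[b_\theta(z)]=\EE[\min\{z,\lambda\}]\le\lambda$. Hence $\Pi(p)\le D(\lambda,\phi)$, with equality exactly under the conditions in (ii). Part (ii) thus follows from part (i).

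\medskip\noindent\textbf{Step 2: The bound is attained.}
Let
\[
\pi(x_1,\dots,x_K):=\max_{t\ge0}\ t\sum_\theta\alpha_\theta\one\{x_\theta\ge t\}.
\]
This function is nondecreasing, and adding $\varepsilon$ to every coordinate raises it by at most $\varepsilon$. It is therefore continuous, and $0\le\pi\le\sum_\theta\alpha_\theta x_\theta$.

We use the duality theorem of \citet{K84} in the following form. Let $\pi\ge0$ be continuous and bounded by a sum of integrable functions of the single coordinates. Then the maximum of $\EE[\pi]$ over couplings of $\mu_1,\dots,\mu_K$ is attained. It equals the infimum of $\sum_\theta\EE_\theta[\psi_\theta(x)]$ over integrable $\psi_\theta:[0,\infty)\to(-\infty,\infty]$ such that $\sum_\theta\psi_\theta(x_\theta)\ge\pi(x_1,\dots,x_K)$ everywhere. Call the common value $\bar\pi$.

\begin{lemma}\label{lem:normal}
For every such family $(\psi_\theta)$ there is a schedule with $D(\lambda,\phi)\le\sum_\theta\EE_\theta[\psi_\theta(x)]$.
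\end{lemma}

Take an optimal coupling. Let $z$ be the smallest coordinate that attains the maximum defining $\pi$, and let $N$ describe its distribution. Applying \eqref{eq:tail} to each pair $(x_\theta,z)$ gives $\bar\pi\le\Pi(p^N)$. With Step 1 and Lemma~\ref{lem:normal},
\[
\bar\pi\le\Pi(p^N)\le\Pi^\star\le\inf D\le\bar\pi .
\]
Along a minimizing sequence of schedules, the floors are bounded because $\lambda\le D$, and the $\phi_\theta$ are $1$-Lipschitz. A subsequence converges locally uniformly to a schedule. Since $\phi_\theta(x)\le x$, dominated convergence shows that the limit minimizes $D$. This proves (i).

\medskip\noindent\textbf{Step 3: A Lagrangian.}
Let $\cU$ be the set of profiles $U=(U_\theta)$ of nonincreasing right-continuous functions $[0,\infty)\to[0,\infty)$ that vanish at infinity. Put $M_U:=\min_\theta(S_\theta+U_\theta)$ and
\[
\cL(\lambda,U):=\int_0^\lambda\Bigl(1-\sum_\theta\alpha_\theta U_\theta\Bigr)\diff t+\int_\lambda^\infty\Bigl(M_U-\sum_\theta\alpha_\theta U_\theta\Bigr)\diff t .
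\]
The second integrand is at most $\sum_\theta\alpha_\theta S_\theta$, so $\cL$ is well defined in $[-\infty,\infty)$. Every price distribution satisfies $N\le1$ and $N\le M_{U^N}$. Hence, for all $\lambda$,
\begin{equation}\label{eq:weak}
\Pi(p^N)\le\cL(\lambda,U^N).
\end{equation}
By right-continuity, equality forces $N=1$ on $[0,\lambda)$ and $N=M_{U^N}$ on $[\lambda,\infty)$.

\begin{lemma}\label{lem:gap}
For every schedule and every $U\in\cU$,
\[
D(\lambda,\phi)-\cL(\lambda,U)=\sum_\theta\int_0^\infty(S_\theta+U_\theta-M_U)\diff\phi_\theta+\sum_\theta\int_{(0,\infty)}b_\theta\diff(-U_\theta)\ \ge0 .
\]
\end{lemma}

Call $U$ \emph{tight} for the schedule if this difference is zero.

\begin{lemma}\label{lem:tight}
Let the market be atomless, and let $U$ be tight for a schedule with $\lambda>0$.
\begin{compactenum}[(a)]
\item $U_\theta$ is constant on every interval where $b_\theta>0$, and in particular on $[0,\lambda]$. The measure $\diff\phi_\theta$ is concentrated on $\{S_\theta+U_\theta=M_U\}$.
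\item For each $t\ge\lambda$ there is a group $\theta=\theta(t)$, depending only on the schedule, with $b_\theta(t)>0$ and the following property. The function $M_U-S_\theta$ has a local maximum at $t$, equal to $U_\theta(t)$, and takes this value at points arbitrarily close to the right of $t$.
\item $M_U$ is continuous on $[\lambda,\infty)$ and at $\lambda$ from the left, and no other profile is tight for this schedule.
\end{compactenum}
\end{lemma}

\noindent\textbf{Step 4: Uniqueness.}
Let the market be atomless with $\Pi^\star<W$, and fix a minimizing schedule. The only schedule with floor zero is $\phi_\theta(t)=\alpha_\theta t$, which costs $W$. So $\lambda>0$.

If an optimal rule has price distribution $N$, then Proposition~\ref{prop:dist}, \eqref{eq:weak} and Lemma~\ref{lem:gap} give
\[
\Pi^\star\le\Pi(p^N)\le\cL(\lambda,U^N)\le D(\lambda,\phi)=\Pi^\star .
\]
Thus $U^N$ is the unique tight profile, which we denote by $U^\star$. Moreover, $N=1$ on $[0,\lambda)$ and $N=M_{U^\star}$ on $[\lambda,\infty)$. So $N$ is unique, and the surplus claims follow from Proposition~\ref{prop:dist}.

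For later use, note that $M_{U^\star}\ge N^\star=1$ on $[0,\lambda)$, while $M_{U^\star}(\lambda)=N^\star(\lambda)\le1$. By continuity,
\begin{equation}\label{eq:mass}
M_{U^\star}(\lambda)=1,
\end{equation}
and $N^\star=\min\{1,M_{U^\star}\}$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The construction in Section~\ref{sec:two} maximizes the Lagrangian.

\begin{lemma}\label{lem:level}
For every $\lambda>0$, we have $U^\lambda\in\cU$ and $\max_{U\in\cU}\cL(\lambda,U)=\cL(\lambda,U^\lambda)=\Gamma(\lambda)$.
\end{lemma}

For (i), \eqref{eq:weak} and Lemma~\ref{lem:gap} give $\Pi^\star\le\Gamma(\lambda)\le D(\lambda,\phi)$ for every schedule with $\lambda>0$. If $\Pi^\star<W$, a minimizing schedule has a floor $\lambda^\star>0$, and then $\Gamma(\lambda^\star)=\Pi^\star$. If $\Pi^\star=W$, the schedules $\phi_\theta(t)=\alpha_\theta(t-\lambda)^+$ give $\Gamma(\lambda)\le\lambda+W$, and we let $\lambda\downarrow0$.

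For $\lambda<\lambda'$ we have $\cL(\lambda',U)=\cL(\lambda,U)+\int_\lambda^{\lambda'}(1-M_U)\diff t$. Apply this to $U^\lambda$ and to $U^{\lambda'}$. Since $M_U$ is nonincreasing,
\begin{equation}\label{eq:sub}
1-m(\lambda)\le\frac{\Gamma(\lambda')-\Gamma(\lambda)}{\lambda'-\lambda}\le1-m(\lambda').
\end{equation}
So $m$ is nonincreasing.

For (ii), observe that $N\le M_U$ implies $U^N\le U$, and hence
\begin{equation}\label{eq:lower}
\Pi(p^N)\ge\int_0^\infty\Bigl(N-\sum_\theta\alpha_\theta U_\theta\Bigr)\diff t .
\end{equation}
If $m(\lambda)=1$, take $U=U^\lambda$ and $N=\min\{1,M^\lambda\}$. The right side is then $\cL(\lambda,U^\lambda)=\Gamma(\lambda)\ge\Pi^\star$, so $p^N$ is optimal. In the atomless case, $U^{\lambda^\star}$ is tight for the minimizing schedule. It therefore equals $U^\star$, and \eqref{eq:mass} gives $m(\lambda^\star)=1$.

For (iii), since $\lambda^\star$ minimizes $\Gamma$, \eqref{eq:sub} gives $m(\lambda)\ge1\ge m(\lambda')$ whenever $\lambda<\lambda^\star<\lambda'$. Let $\bar M$ and $\bar U$ be the $\beta$-mixtures of $M^\lambda,M^{\lambda'}$ and of $U^\lambda,U^{\lambda'}$. Then $\bar M\le M_{\bar U}$ and $\bar M(\lambda)\ge1\ge\bar M(\lambda')$. Also,
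\[
\Pi^\star\le\beta\Gamma(\lambda)+(1-\beta)\Gamma(\lambda')=\int_0^\infty\Bigl(\tilde N-\sum_\theta\alpha_\theta\bar U_\theta\Bigr)\diff t,
\]
where $\tilde N$ equals $N$ outside $[\lambda,\lambda')$ and equals $\beta M^\lambda+1-\beta$ on that interval. There, $\beta M^\lambda\le\beta m(\lambda)\le1$ and $\beta M^\lambda\le\bar M$, so $\tilde N\le N+1$. Now apply \eqref{eq:lower} with $\bar U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Fix a minimizing schedule, and write $N=N^\star$ and $U=U^\star$. Recall that $N$ is continuous and equals $M_U$ on $[\lambda,\infty)$.

\medskip\noindent\textbf{Part (i).}
On cell $k$ we have $N\le S_\theta+U_\theta\le S_\theta+u_{\theta,k}$ for all $\theta$. This settles the formula for $t\le\lambda$, where $N=1$.

Let $t>\lambda$ lie in the cell. Put $\theta=\theta(t)$, $H=N-S_\theta$ and $a=\max\{t_{k-1},\lambda\}$. We claim that $H\le H(t)$ on $[a,t]$. Suppose that $H(s)>H(t)$ for some $s\in[a,t)$, and let $s'$ be the leftmost minimizer of $H$ on $[s,t]$. Then $s'>s$. Also $s'<t$, because $H$ has a local maximum at $t$. With $\eta=\theta(s')$, write
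\[
H=(N-S_\eta)+(S_\eta-S_\theta).
\]
The first term has a local maximum at $s'$. The second is either nondecreasing or strictly decreasing on the cell. In the first case $H\le H(s')$ just to the left of $s'$. In the second case $H<H(s')$ just to the right. Each contradicts the choice of $s'$, which proves the claim.

Since $H(t)=U_\theta(t)$, the claim and \eqref{eq:U} give $U_\theta(a)=H(t)$. By Lemma~\ref{lem:tight}(a), $U_\theta(a)=u_{\theta,k}$. Therefore
\begin{equation}\label{eq:env}
N(t)=\min_\theta\,[S_\theta(t)+u_{\theta,k}]\qquad\text{for }t>\lambda\text{ in cell }k,
\end{equation}
which proves (i). The same argument applies on $(0,t_0)$ and $(t_n,\infty)$, where all $S_\theta$ are constant. It gives $N=1$ on the first interval and $N=0$ on the second.

\medskip\noindent\textbf{Part (ii).}
Within each cell, rank the groups from $1$ for the lowest density to $K$ for the highest. The differences of the functions in \eqref{eq:env} are strictly monotone. So the minimizing group changes finitely often within a cell, and each change raises the rank.

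Consider a cell boundary $t>\max\{\lambda,t_0\}$. Let $i$ be the minimizing group just to its left and $j$ the one just to its right. Just to the right of $t$, the function $N-S_{\theta(t)}$ is a constant plus $S_j-S_{\theta(t)}$. It returns to its value at $t$ by Lemma~\ref{lem:tight}(b), so $\theta(t)=j$. Just to the left of $t$, the function $N-S_j$ is a constant plus $S_i-S_j$, and it has a local maximum at $t$. Hence
\begin{equation}\label{eq:boundary}
j=i,\quad\text{or}\quad f_j>f_i\text{ on the cell to the left of }t .
\end{equation}

Thus every change of group raises the rank by at least one, where at a boundary we use the ranking of the left cell. Passing to the ranking of the next cell lowers the rank by at most the number of crossings at that boundary. The total rise in rank is at most $K-1$. So there are at most $K-1+\chi$ changes, and at most $K+\chi$ pieces.

\medskip\noindent\textbf{Part (iii).}
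Let $\alpha_\theta=1/K$ and $\varepsilon\in(0,1)$. Give group $\theta$ a value density on $[0,c+K]$ proportional to
\[
e^{\varepsilon\theta v}\,\varepsilon^{(\lceil v-c\rceil-\theta)^+}.
\]
The groups are strictly ranked by likelihood ratio. As $\varepsilon\to0$, the density of group $\theta$ converges uniformly to the uniform density on $[0,c+\theta]$. For small $\varepsilon$, the cells are $(k-1,k)$ for $k=1,\dots,K$, and on cell $k$,
\[
f_k>f_{k+1}>\dots>f_K>f_{k-1}>\dots>f_1 .
\]

Let $E:=\int_0^K\max_\theta f_\theta\diff t-1$. As $\varepsilon\to0$, it tends to $\sum_{k=1}^K1/(c+k)-1$, which is positive at $c=0$ and negative at $c=K$. We can thus choose $c\in(0,K)$ and then $\varepsilon$ so that $0<E<1/(12K^2)$ and $\max_\theta f_\theta\ge1/(3K)$ on $(0,K)$. Proposition~\ref{prop:full}, whose proof does not use this theorem, gives $\Pi^\star<W$. By (ii),
\[
1=N(\lambda)\le\int_\lambda^K\max_\theta f_\theta\diff t\le1+E-\frac{\lambda}{3K},
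\]
so $\lambda<1/(4K)$. Put $a_k:=\max\{k-1,\lambda\}$.

\emph{Group $k$ has the last piece of cell $k$.} Before that piece, or throughout $(a_k,k)$ if there is none, $N-S_k$ is strictly increasing. There $S_k+U_k>N$, so $\phi_k$ is constant and $b_k$ grows at rate $1/K$. Since $b_k\le\lambda$, this stretch has length at most $K\lambda<1/4$. The piece therefore exists.

\emph{Every $j\ge k$ has $b_j(a_k)>0$.} For $k=1$, $b_j(\lambda)=\lambda/K$. For $k\ge2$, group $k-1$ has the last piece and the highest density in cell $k-1$. By \eqref{eq:boundary}, its piece continues into cell $k$, where $f_{k-1}<f_j$. So $N-S_j$ is strictly increasing just to the right of $k-1$. It follows that $S_j+U_j>N$ at $k-1$, and by continuity in a neighborhood. Hence $\phi_j$ is constant just to the left of $k-1$, and $b_j(k-1)>0$.

\emph{Every $j>k$ has a piece in cell $k$.} Suppose not, and let $[a_k,s)$ be the largest initial part of $[a_k,k)$ on which $b_j>0$. There $U_j$ is constant, so $S_j+U_j-N$ is strictly monotone on each piece within the cell and has finitely many zeros. By Lemma~\ref{lem:tight}(a), $\phi_j$ is constant there and $b_j$ grows at rate $1/K$. Hence $s=k$ and $b_j(k)\ge3/(4K)>\lambda$, which is impossible.

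So for each of the $K(K+1)/2$ pairs $k\le j$, the markup density equals $f_j$ on a subinterval of cell $k$. A piece that served two pairs $(k,j)$ and $(k',j')$ with $k\le k'$ would have $j=j'$ and $k<k'\le j$. It would then contain the end of cell $k$, where the density is $f_k\ne f_j$. Thus $K(K+1)/2$ pieces are needed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:full}]
If a rule earns $W$, then $z=x$ almost surely whenever $x>0$. The distribution of markups then dominates every $\mu_\theta$ on $(0,\infty)$, which gives the condition. Conversely, under the condition, $N(t):=(\bigvee_\theta\mu_\theta)((t,\infty))$ is a price distribution. Each $N-S_\theta$ is nonnegative and nonincreasing, so $Q_\theta^N=S_\theta$ and $\Pi(p^N)=W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rents}]
Fix a group, and let $H=N^\star-S_\theta$, $U=U_\theta^\star$ and $Q=N^\star-U$. All three are continuous. A served consumer pays the markup $Q^{-1}(S_\theta(x))$. This is below $x$ if $Q(x)<S_\theta(x)$. If $Q(x)=S_\theta(x)$, it equals $x$ unless her rank is one of the countably many levels at which $Q$ is flat. So, up to a null set, she pays her full value exactly when $x\in Z:=\{H=U\}$.

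By Theorem~\ref{thm:cut}(i), on each cell $H$ is a minimum of monotone functions, and hence is quasi-concave. Let $t<t'<t''$ lie in one cell, with $t,t''\in Z$. For $s\in[t',t'']$ we have $H(s)\le U(t)=H(t)$, so $H(t')\ge\min\{H(t),H(s)\}=H(s)$. In particular $H(t')\ge H(t'')=U(t'')$, and therefore $t'\in Z$. Thus $Z$ meets each cell in an interval, and its complement in $(t_0,t_n)$ has at most $n+1$ components.

In the market of Theorem~\ref{thm:cut}(iii), we showed that for group $K$ a neighborhood of each of the points $1,\dots,K-1$ lies outside $Z$. We also showed that this group has a piece in every cell. At a point $t$ inside such a piece and cell, the local maximum in Lemma~\ref{lem:tight}(b) forces $\theta(t)=K$, so $t\in Z$. Finally, all consumers above a point of $Z$ are served, since there $S_K(t)=Q(t)\le Q(0)$.
\end{proof}

\subsection{Proofs of the Auxiliary Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
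Since $\pi\ge0$, each $\underline\psi_\theta:=\inf\psi_\theta$ is finite, and $\lambda:=\sum_\theta\underline\psi_\theta\ge0$. Let
\[
k_\theta(t):=\min\Bigl\{\alpha_\theta t,\ \inf_{s\ge t}\psi_\theta(s)-\underline\psi_\theta\Bigr\}.
\]
This function is nonnegative, nondecreasing, and at most $\psi_\theta-\underline\psi_\theta$.

Fix $t$ and let $I=\{\theta:k_\theta(t)<\alpha_\theta t\}$. If $x_\theta\ge t$ for all $\theta\in I$, then $\pi\ge t\sum_{\theta\in I}\alpha_\theta$. Taking the infimum of $\sum_\theta\psi_\theta(x_\theta)$ over such points gives $\lambda+\sum_{\theta\in I}k_\theta(t)\ge t\sum_{\theta\in I}\alpha_\theta$. Hence $\sum_\theta k_\theta(t)\ge t-\lambda$.

Next let $\ell_\theta(t):=\inf_{0\le s\le t}[k_\theta(s)+t-s]$. This function is nondecreasing and $1$-Lipschitz, with $0\le\ell_\theta\le k_\theta$. For any points $s_\theta\le t$ with minimum $s$,
\[
\sum_\theta[k_\theta(s_\theta)+t-s_\theta]\ge\sum_\theta k_\theta(s)+t-s\ge t-\lambda .
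\]
So $\sum_\theta\ell_\theta(t)\ge(t-\lambda)^+$.

Finally, let $\tau(t)$ be the least $s$ with $\sum_\theta\ell_\theta(s)=(t-\lambda)^+$. It exists by continuity, is at most $t$, and is nondecreasing in $t$. The functions $\phi_\theta:=\ell_\theta\circ\tau$ form a schedule with floor $\lambda$, and $\phi_\theta\le\ell_\theta\le\psi_\theta-\underline\psi_\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Almost everywhere, $\sum_\theta\phi_\theta'=\one\{t>\lambda\}$ and $\alpha_\theta=\phi_\theta'+b_\theta'$. The integrand of $\cL$ therefore equals
\[
\one\{t<\lambda\}+\sum_\theta S_\theta\phi_\theta'-\sum_\theta(S_\theta+U_\theta-M_U)\phi_\theta'-\sum_\theta U_\theta b_\theta' .
\]
Since $b_\theta(0)=0$, we have $\int_0^TU_\theta b_\theta'\diff t=U_\theta(T)b_\theta(T)+\int_{(0,T]}b_\theta\diff(-U_\theta)$. Integrate over $[0,T]$ and let $T\to\infty$. The boundary term vanishes because $0\le b_\theta\le\lambda$.
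\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tight}]
Every integral in Lemma~\ref{lem:gap} is zero, and $b_\theta>0$ on $(0,\lambda]$. This gives (a).

For (b), fix $t\ge\lambda$ and let $I=\{\theta:b_\theta(t)>0\}$. Then $\sum_{\theta\in I}b_\theta(t)=\lambda$, which is the largest value this sum can take. So for every $s>t$,
\[
\sum_{\theta\in I}[\phi_\theta(s)-\phi_\theta(t)]\ge(s-t)\sum_{\theta\in I}\alpha_\theta>0 .
\]
As $I$ is finite, some $\theta\in I$ has $\phi_\theta(s)>\phi_\theta(t)$ for all $s>t$. Let $\theta(t)$ be the least such $\theta$. By (a), $M_U-S_\theta=U_\theta$ at points arbitrarily close to the right of $t$, and by right-continuity at $t$ itself. Near $t$, the function $U_\theta$ is constant and bounds $M_U-S_\theta$ from above. This proves (b).

For (c), part (b) and the continuity of $S_{\theta(t)}$ give $M_U(t-)\le M_U(t)$ for $t\ge\lambda$. Since $M_U$ is nonincreasing and right-continuous, it is continuous at each such $t$.

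Let $U'$ also be tight. For $t\ge\lambda$ and $\theta=\theta(t)$,
\[
M_U(t)-M_{U'}(t)=U_\theta(t)-U'_\theta(t),\qquad b_\theta(t)>0 .
\]
By (a), $U_\theta-U_\theta'$ is constant on each of the countably many components of the open set $\{b_\theta>0\}$. So $M_U-M_{U'}$ is a continuous function on $[\lambda,\infty)$ with countable range. It is therefore constant, and it is zero because it vanishes at infinity.

Let $U''$ be the componentwise minimum of $U$ and $U'$. Then $M_{U''}=M_U$ on $[\lambda,\infty)$. If $U''\ne U$, right-continuity gives $\cL(\lambda,U'')>\cL(\lambda,U)=D(\lambda,\phi)$, contrary to Lemma~\ref{lem:gap}. So $U''=U$, and by symmetry $U''=U'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:level}]
\textbf{Step 1: One level.}
Fix $y\ne0$ and let $e_y^0:=\one\{y<0\}$. Since $\Delta$ vanishes at infinity, $g_y$ is eventually $-\alpha_l$ if $y>0$ and eventually $\alpha_h$ if $y<0$. From then on only one push can grow, and it grows without bound. Put $R_y:=P^+_y(\infty)$ for $y>0$ and $R_y:=P^-_y(\infty)$ for $y<0$.

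The supports of $\diff P_y^+$ and $\diff P_y^-$ lie in the disjoint closed sets $\{X_y=\lambda\}$ and $\{X_y=0\}$. They therefore form finitely many consecutive blocks of alternating type, the last of which is unbounded. The function $e_y$ switches exactly at the right end of each bounded block. So $e_y$ is a right-continuous step function that eventually equals $e_y^0$. It falls only where $X_y=\lambda$ and rises only where $X_y=0$. It equals $1$ almost everywhere for $\diff P^+_y$, and $0$ almost everywhere for $\diff P^-_y$.

Let $e:[\lambda,\infty)\to\{0,1\}$ be any right-continuous step function that eventually equals $e_y^0$. Suppose it has $n_\downarrow$ falls and $n_\uparrow$ rises, and define
\[
J_y(e):=\int_\lambda^\infty(e-e_y^0)\,g_y\diff t-\lambda(\alpha_ln_\downarrow+\alpha_hn_\uparrow).
\]
Substitute $g_y\diff t=\diff X_y-\diff P^-_y+\diff P^+_y$ and integrate the first term by parts. Using $X_y(\lambda)=\alpha_h\lambda$ and $e(\lambda)-e_y^0=n_\downarrow-n_\uparrow$, we obtain
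\[
J_y(e)=\int(e-e_y^0)\diff P_y^+-\int(e-e_y^0)\diff P_y^--\sum_{\text{falls}}(\lambda-X_y)-\sum_{\text{rises}}X_y .
\]
Hence $J_y(e)\le R_y$, with equality for $e=e_y$.

\medskip\noindent\textbf{Step 2: The upper bound.}
Let $U\in\cU$ and $w=U_l-U_h$. Then
\begin{align*}
M_U-\alpha_lU_l-\alpha_hU_h&=\min\{S_l+\alpha_hw,\ S_h-\alpha_lw\}\\
&=\min\{S_l,S_h\}+\int_\RR\bigl(\one\{w>y\}-e_y^0\bigr)g_y\diff y .
\end{align*}
The second equality holds because the minimum has slope $\alpha_h$ in $w$ below $\Delta$ and slope $-\alpha_l$ above it. The last integrand is positive only when $y$ lies between $0$ and $\Delta(t)$. Since $\int|\Delta|\diff t<\infty$, we may exchange the integrals over $t$ and $y$. Using $U\ge U(\lambda)$ on $[0,\lambda)$,
\begin{equation}\label{eq:levels}
\begin{aligned}
\cL(\lambda,U)\le{}&\lambda+\int_\lambda^\infty\min\{S_l,S_h\}\diff t+\int_\RR\int_\lambda^\infty\bigl(\one\{w>y\}-e_y^0\bigr)g_y\diff t\diff y\\
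&-\lambda\bigl(\alpha_lU_l(\lambda)+\alpha_hU_h(\lambda)\bigr),
\end{aligned}
\end{equation}
with equality if $U$ is constant on $[0,\lambda]$.

We now use the coarea formula \citep[Theorem 3.40]{AFP00} on $(\lambda,\infty)$. It says that for almost every $y$, the function $\one\{w>y\}$ agrees almost everywhere with a step function, and that $\int(n_\downarrow+n_\uparrow)\diff y$ is the total variation of $w$. That variation is at most $U_l(\lambda)+U_h(\lambda)$. Also, $\int(n_\downarrow-n_\uparrow)\diff y=w(\lambda)$. Hence $\int n_\downarrow\diff y\le U_l(\lambda)$ and $\int n_\uparrow\diff y\le U_h(\lambda)$. By Step 1, the right side of \eqref{eq:levels} is at most
\[
\lambda+\int_\lambda^\infty\min\{S_l,S_h\}\diff t+\int_\RR R_y\diff y=\Gamma(\lambda).
\]

\medskip\noindent\textbf{Step 3: Attainment.}
If $y<y'$, then $g_y\ge g_{y'}$. On an interval where $X_y<X_{y'}$, neither $P_y^+$ nor $P^-_{y'}$ grows, so $X_y-X_{y'}$ is nondecreasing there. The two paths start together, so $X_y\ge X_{y'}$ throughout. The unregulated continuations from any $t$ are then ordered as well, and $e_y(t)\ge e_{y'}(t)$. In particular, $e_y(t)$ and the numbers of switches are measurable in $y$.

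Since $J_y(e_y)=R_y\ge0$, the switches of $e_y$ satisfy
\[
\lambda(\alpha_ln_\downarrow+\alpha_hn_\uparrow)\le\bigl|\{t:y\text{ lies between }0\text{ and }\Delta(t)\}\bigr| .
\]
The right side is integrable in $y$. By dominated convergence, $U^\lambda\in\cU$, and $U^\lambda$ is constant on $[0,\lambda]$.

For $t\ge\lambda$ we have $w(t):=U_l^\lambda(t)-U_h^\lambda(t)=\int(e_y(t)-e_y^0)\diff y$. By monotonicity in $y$, this gives $e_y(t)=\one\{w(t)>y\}$ for all $y\notin\{0,w(t)\}$. Thus \eqref{eq:levels} holds with equality for $U^\lambda$, and its last two terms add up to $\int J_y(e_y)\diff y=\int R_y\diff y$. So $\cL(\lambda,U^\lambda)=\Gamma(\lambda)$.
\end{proof}

\subsection{Proof for the Extension}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
For (i), take a schedule. The increments of $\min\{t,\lambda\}$ and of the $\phi_\theta$ over $[t_{j-1},t_j]$ form a feasible $y$ whose cost is at most $D$.

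Conversely, take a feasible $y$ and put $\lambda=\sum_jy_{0j}$. Let $\ell_\theta$ interpolate the sums $\sum_{i\le j}y_{\theta i}$ linearly, and continue it with slope $\alpha_\theta$ beyond $t_n$. These functions are continuous and nondecreasing, with $0\le\ell_\theta(t)\le\alpha_\theta t$ and $\sum_\theta\ell_\theta(t)\ge t-\lambda$. The last step in the proof of Lemma~\ref{lem:normal} lowers them to a schedule, which costs no more than $y$. Theorem~\ref{thm:main}(i) completes the argument.

For (ii), let $\gamma_{ij}:=(j-1+a_{ij})/d$. This lies in $[0,1]$ and is nondecreasing in $j$, and $\max_\sigma\sum_j\gamma_{\sigma(j)j}=V$. Set $c=0$. Each group $i\le d$ has share $1/T$. Its demand is $1$ on $[0,T)$, is $1-\gamma_{ij}$ on $[T+j-1,T+j)$ for $j=1,\dots,d$, and is $0$ afterwards. The remaining group has value $T+d$.

Take the floor $T$, give $[T+j-1,T+j)$ to group $\sigma(j)$ for a best permutation $\sigma$, and use the slopes $\alpha_\theta$ beyond $T+d$. This is a schedule, and it costs $T+d-V$.

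Conversely, in any schedule let $y_{ij}$ be the increment of $\phi_i$ on $[T+j-1,T+j]$. Then $D\ge T+d-\sum_{i,j\le d}\gamma_{ij}y_{ij}$. The column sums of $y$ are at most $1$, and the row sums are at most $1+d/T$. So $y/(1+d/T)$ is dominated entrywise by a doubly stochastic matrix, which is a mixture of permutation matrices. Hence $\sum_{i,j}\gamma_{ij}y_{ij}\le(1+d/T)V$, and Theorem~\ref{thm:main}(i) gives the claim.
\end{proof}

\end{document}
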